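\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Lot}{\hat{\otimes}^{\mathbf{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cl}{Cl}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Strictly Perfect Versal Deformations]{Strictly Perfect Versal Deformations of Complexes of Galois Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

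\begin{abstract}
Bleher and Chinburg asked whether the versal deformation of a complex of mod $p$ representations of a profinite group has a strictly perfect representative, at least when the complex comes from arithmetic. We show that the answer is no in general: for a compact $p$-adic analytic group and coefficients of mixed characteristic, it is yes for all complexes exactly when the Lie algebra is solvable. We prove that the answer is yes for all $p$-adic fields and, when $p$ is odd, for affine curves over finite fields of characteristic different from $p$. For every number field it is yes once finitely many auxiliary primes are allowed to ramify.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper studies when a family of complexes of Galois modules, given in a derived category, can be written as a finite complex of matrix representations. We show that this can be done over local fields and, with finite ramification, over number fields. We also show that it cannot be done for all profinite groups.

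Let $k$ be a field of characteristic $p>0$, let $W$ be a complete local Noetherian commutative ring with residue field $k$, and let $G$ be a profinite group. Let $V^\bullet\in D^-(k[[G]])$ have finite dimensional total cohomology. Extending Mazur's theory, Bleher and Chinburg \cite{BC1} constructed a versal deformation $U(G,V^\bullet)$ of $V^\bullet$ over a $W$-algebra $R(G,V^\bullet)$, under a finiteness condition on the cohomology of $G$. Call a complex of $A[[G]]$-modules \emph{strictly perfect} if it is bounded and its terms are free of finite rank over $A$. The following is \cite[Question 1.1]{BC2}.

\begin{question}\label{q:main}
Does $U(G,V^\bullet)$ have a strictly perfect representative in $D^-(R(G,V^\bullet)[[G]])$?
\end{question}

By \cite[Thm. 1.2]{BC2}, it does when $G$ is topologically finitely generated and abelian. It also does when $G$ is the tame fundamental group, along a strict normal crossings divisor, of a regular local ring with finite residue field of characteristic $\ell\ne p$. We know of no later extension of that theorem. The question is left open in \cite{BC2} even for complexes with two non-zero cohomology groups, and the arithmetic case is singled out there as the basic problem. We prove three results.

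\begin{thm}\label{thm:yes}
Question \ref{q:main} has an affirmative answer for every $V^\bullet$ in each of the following cases.
\begin{enumerate}
\item[(i)] The quotient of $G$ by some closed normal pro-$p'$ subgroup is a $p$-adic analytic group with solvable Lie algebra.
\item[(ii)] $G$ is the absolute Galois group of a finite extension of $\Q_p$.
\item[(iii)] $p$ is odd and $G$ is the fundamental group of a smooth affine curve over a finite field of characteristic different from $p$.
\end{enumerate}
\end{thm}

Part (i) contains both cases of \cite[Thm. 1.2]{BC2}, by \cite[Lemma 3.2]{BC2}. It also contains the absolute Galois groups of local fields of residue characteristic $\ell\neq p$. So (i) and (ii) cover the finite extensions of $\Q_\ell$ for all $\ell$ and $p$. Part (iii), and nothing else in this paper, depends on Gaitsgory's proof \cite{Ga} of de Jong's conjecture.

For a number field $F$, let $G_{F,S}$ be the Galois group of the maximal extension of $F$ unramified outside $S$.

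\begin{thm}\label{thm:global}
Let $F$ be a number field, let $S$ be a finite set of places containing those above $p$ and $\infty$, and let $R=R(G_{F,S},V^\bullet)$. There is a finite set $S'\supseteq S$ such that the inflation of $U(G_{F,S},V^\bullet)$ has a strictly perfect representative in $D^-(R[[G_{F,S'}]])$.
\end{thm}

There is no hypothesis on $F$, $p$ or $V^\bullet$, and the ring $R$ is not changed. We do not know whether one can always take $S'=S$. Our proof passes to an extension of $F$ whose $S'$-class number is prime to $p$, and for $S'=S$ an infinite class field tower can prevent this.

\begin{thm}\label{thm:no}
Suppose that $p$ is not nilpotent in $W$. Let $G$ be a compact $p$-adic analytic group whose Lie algebra is not solvable, for example $\mathrm{SL}_2(\Z_p)$. Then Question \ref{q:main} has a negative answer for $V^\bullet=k\oplus k[2]$ with trivial action.
\end{thm}

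Thus solvability is the exact condition for analytic groups. The analogous dichotomy for effacing Lie algebra cohomology by finite dimensional modules goes back to Koszul and Hochschild; see \cite{Ho}.

Several other ideas below have earlier sources. The use of Weierstrass preparation and of quasi-unipotence comes from \cite{BC2}. Obtaining lifts from a finite complete intersection is familiar from \cite{dJ}. Auxiliary primes were introduced into lifting problems by Ramakrishna \cite{Ra}, and ours resemble the trivial primes of \cite{HR}. Choosing primes so as to prescribe cup products, or to control class groups in a tower, is in the spirit of Schmidt \cite{Sch} and Ozaki \cite{Oz}.

The paper is organized as follows. In \S\ref{s:lattices} we introduce covers of complexes by lattices. In \S\ref{s:finite} we prove Theorems \ref{thm:yes} and \ref{thm:global} by constructing such covers. For $p$-adic fields and number fields, a cover is a solution of finitely many power series equations over the coefficient ring. We arrange that the leading terms of these equations are variables or squares of variables, so that a solution exists over a finite free extension of that ring. In \S\ref{s:ex} we prove Theorem \ref{thm:no}.

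\section{Quasi-lifts and lattices}\label{s:lattices}

We follow the conventions of \cite[\S 2]{BC2}. Let $\hat{\mathcal C}$ be the category of complete local Noetherian commutative $W$-algebras with residue field $k$. Fix $A$ in $\hat{\mathcal C}$, with maximal ideal $\m$. All $A[[G]]$-modules are pseudocompact and all homomorphisms are continuous. We write $\HH^i(G)$ for $\HH^i(G,\F_p)$ and $G(p)$ for the maximal pro-$p$ quotient of $G$.

A \emph{quasi-lift} of $V^\bullet$ over $A$ is a complex $C\in D^-(A[[G]])$ of finite tor dimension over $A$ with an isomorphism $k\Lot_AC\cong V^\bullet$. Suppose that all finite dimensional discrete $k[[G]]$-modules have finite dimensional cohomology groups, as is true for the groups in our theorems. Then $U(G,V^\bullet)$ exists, and every quasi-lift is obtained from it by base change \cite[Thm. 2.14]{BC1}. If $\HH^i(V^\bullet)=0$ for $i\notin[n_1,n_2]$, then by \cite[Thm. 2.6]{BC2} every quasi-lift $C$ has finitely generated cohomology over $A$ and satisfies
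\begin{equation}\label{eq:amp}
\HH^i(M\Lot_AC)=0\quad\text{for $i\notin[n_1,n_2]$ and all pseudocompact $A$-modules $M$.}
\end{equation}

\begin{dfn}
An $A[[G]]$-module is \emph{$A$-finite} if it is finitely generated over $A$. It is a \emph{lattice} if it is also free over $A$. Let $\cF(A,G)$ be the class of $C\in D^-(A[[G]])$ whose cohomology modules $\HH^i(C)$ are $A$-finite and vanish for $i>0$ and for $i\ll0$. A \emph{cover} of such a $C$ is a morphism $P\to C$ in $D^-(A[[G]])$, with $P$ a lattice in degree $0$, which is surjective on $\HH^0$. We say that $G$ has \emph{enough lattices} if every $C\in\cF(A,G)$ has a cover.
\end{dfn}

\begin{rem}\label{rem:basic}
(i) A projective resolution of $\Z_p$ over $\Z_p[[G]]$ is split over $\Z_p$. Extending scalars to $A$ and tensoring with a lattice $P$ therefore gives a projective resolution of $P$. In particular, $\Ext^i_{A[[G]]}(P,-)=0$ for $i>\mathrm{cd}_p\,G$.

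(ii) Let $M$ be $A$-finite. The open subgroup acting trivially on $M/\m M$ acts on $M$ through a pro-$p$ group.

(iii) An $A$-finite module has a finite filtration by $G$-submodules whose quotients are torsion free over domains $A/\mathfrak p$. Indeed, take the submodule killed by a maximal associated prime and use Noetherian induction.
\end{rem}

\begin{lemma}\label{lem:red}
Let $C\in\cF(A,G)$.
\begin{enumerate}
\item[(a)] If the restriction of $C$ to an open subgroup has a cover, so does $C$.
\item[(b)] Let $B\in\hat{\mathcal C}$ be a finite free $A$-algebra. If $B\otimes_AC$ has a cover over $B$, then $C$ has a cover.
\item[(c)] Let $N$ be a closed normal subgroup which acts trivially on $\HH^*(C)$ and has $\HH^j(N)=0$ for $j>0$. Then $C$ is inflated from $\cF(A,G/N)$.
\item[(d)] If $\mathrm{cd}_p\,G\le2$, every cover of $\tau_{\ge-1}C$ lifts to a cover of $C$.
\end{enumerate}
\end{lemma}

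\begin{proof}
For (a), induction preserves lattices and is an exact left adjoint of restriction. For (b), restrict scalars and compose with the map $B\otimes_AC\to C$ given by an $A$-linear surjection $B\to A$.

In (c), the $N$-coinvariants of a projective resolution of $\Z_p$ form a split resolution of $\Z_p$. Hence $\HH_j(N,\HH^i(C))=0$ for $j>0$, and the map from $C$ to its derived $N$-coinvariants is an isomorphism.

The obstruction to lifting $P\to\tau_{\ge-j}C$ to $\tau_{\ge-j-1}C$ lies in
\begin{equation}\label{eq:obs}
\Ext^{j+2}_{A[[G]]}(P,\HH^{-j-1}(C)).
\end{equation}
So (d) follows from Remark \ref{rem:basic}(i).
\end{proof}

\begin{lemma}\label{lem:LE}
The group $G$ has enough lattices if and only if the following hold.
\begin{enumerate}
\item[(L)] Every $A$-finite module is a quotient of a lattice.
\item[(E)] For $A$-finite $M,M'$ and $i\ge1$, each class in $\Ext^i_{A[[G]]}(M,M')$ is killed by pullback along some surjection $\tilde M\to M$ with $\tilde M$ $A$-finite.
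\end{enumerate}
Given \textup{(L)}, it suffices to check \textup{(E)} when $M$ is a lattice and $i\geq 2$.
\end{lemma}

\begin{proof}
To construct a cover of $C$, map a lattice onto $\HH^0(C)$ and kill the obstructions \eqref{eq:obs} one at a time. Conversely, a cover of $M$ gives (L), and a cover of the fibre of $M\to M'[i]$ gives (E).
\end{proof}

\section{Finiteness results}\label{s:finite}

We consider four cases.

\medbreak
\noindent{\bf Case A:} $G$ is as in Theorem \ref{thm:yes}(i).

\noindent{\bf Case B:} $G$ is as in Theorem \ref{thm:yes}(ii).

\noindent{\bf Case C:} $G=G_{F,S}$ is as in Theorem \ref{thm:global}.

\noindent{\bf Case D:} $p$ and $G$ are as in Theorem \ref{thm:yes}(iii).
\medbreak

Theorems \ref{thm:yes} and \ref{thm:global} follow by applying the next result to $U(G,V^\bullet)$.

\begin{thm}\label{thm:main}
Suppose that $C\in D^-(A[[G]])$ has $A$-finite cohomology and satisfies \eqref{eq:amp}. In cases A, B and D, it is isomorphic to a complex of lattices concentrated in degrees $[n_1,n_2]$. In case C the same holds after inflation to $G_{F,S'}$ for some finite $S'\supseteq S$.
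\end{thm}

\subsection{Outline of the proof of Theorem \ref{thm:main}}

We will prove the following statements.

\begin{prop}\label{prop:A}
In case A, $G$ has enough lattices.
\end{prop}

\begin{prop}\label{prop:B}
In case B, $G$ has enough lattices.
\end{prop}

\begin{prop}\label{prop:C}
Every $C\in\cF(A,G_{F,S})$ has a cover after inflation to $G_{F,S'}$ for some finite $S'\supseteq S$.
\end{prop}

\begin{prop}\label{prop:D}
In case D, $G$ has enough lattices.
\end{prop}

To deduce Theorem \ref{thm:main}, shift so that $n_2=0$ and use induction on $-n_1$. If $n_1=0$, then $C\cong\HH^0(C)$ is flat over $A$, so it is a lattice. Otherwise choose a cover, enlarging $S$ in case C, and complete it to a triangle $C'\to P\to C$. Then $C'$ has $A$-finite cohomology and satisfies \eqref{eq:amp} for $[n_1+1,0]$. By induction, after a further enlargement of $S$ in case C, it is isomorphic to a complex $Q^\bullet$ of lattices in these degrees. Since $Q^i=0$ for $i>0$, morphisms $Q^\bullet\to P$ in the derived category are the same as homomorphisms $\HH^0(Q^\bullet)\to P$. They are therefore chain maps, and the mapping cone of $Q^\bullet\to P$ is the required complex.

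\subsection{Proof of Proposition \ref{prop:A}}\label{ss:A}

An open subgroup of the given pro-$p'$ subgroup, normal in $G$, acts trivially on $\HH^*(C)$ by Remark \ref{rem:basic}(ii). By Lemma \ref{lem:red}(a) and (c), we may therefore assume that $G$ is a uniform pro-$p$ group with solvable Lie algebra $\mathfrak g$. We use \cite{DDMS} for standard facts about such groups. We verify (L) and (E) by induction on $\dim\mathfrak g$.

Suppose first that $G=\Z_p^s$, so that $A[[G]]=A[[x_1,\dots,x_s]]$. As in \cite[\S 3.6]{BC2}, Weierstrass preparation gives distinguished polynomials $f_i(x_i)$ which kill $M$ and $M'$. The modules $B_n=A[[G]]/(f_1^n,\dots,f_s^n)$ are lattices, and $M$ is a quotient of some $B_1^r$. In positive degrees, the map of Koszul resolutions lifting $B_2\to B_1$ has entries in $(f_1,\dots,f_s)$. So $B_2^r\to M$ kills $\Ext^i(M,M')$ for all $i>0$.

Now let $\mathfrak g$ be non-abelian, and let $\mathfrak z\subseteq[\mathfrak g,\mathfrak g]$ be the last non-zero term of its derived series. By Ado's theorem \cite[I, \S7]{Bou}, $\mathfrak g$ has a faithful representation on which $\mathfrak z$ acts nilpotently. Shrinking $G$, we may assume that it comes from an embedding $G\subset\mathrm{GL}_d(\Q_p)$. Let $Z\cong\Z_p^a$ be a closed normal subgroup with Lie algebra $\mathfrak z$. We are free to replace $Z$ by $Z^{p^e}$. Given a basis $z_1,\dots,z_a$ of $Z$, put $J_n=((z_1-1)^n,\dots,(z_a-1)^n)$.

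\medbreak
\noindent\textit{Claim $1$}: For each $A$-finite $M$, some $Z^{p^e}$ acts unipotently on $M$.

\smallbreak
\noindent\textit{Proof of Claim $1$.}
By Remark \ref{rem:basic}(iii), we may assume that $M$ is torsion free over a domain. By the Lie--Kolchin theorem, a subgroup $G'$ of finite index is triangularizable over an algebraic closure of the fraction field. It is open, and the closure of $[G',G']$ acts unipotently. The Lie algebra of this closure contains $[\mathfrak g,\mathfrak g]\supseteq\mathfrak z$.

\medbreak
\noindent\textit{Claim $2$}: For each $n$ there is a $\Z_p[[G]]$-lattice $P$, unipotent under $Z$, with a $Z$-equivariant surjection $P\to\Z_p[[Z]]/J_n$.

\smallbreak
\noindent\textit{Proof of Claim $2$.}
Let $\mathbf Z\subset\mathbf G$ be the Zariski closures of $Z\subset G$. Then $\mathbf Z$ is the vector group $\exp\mathfrak z$, so $(\Z_p[[Z]]/J_n)[1/p]$ is an algebraic representation of $\mathbf Z$. Since $\mathbf Z$ is normal, $\mathbf G/\mathbf Z$ is affine. Hence every finite dimensional representation of $\mathbf Z$ is a quotient of the restriction of one of $\mathbf G$ \cite{BHM}. In such a representation of $\mathbf G$, choose a $Z$-stable lattice $P'$ whose image is $\Z_p[[Z]]/J_n$. The stabilizer of $P'$ in $G$ is open and contains $Z$. Let $P$ be the module induced from $P'$.

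\medbreak
\noindent\textit{Claim $3$}: If $M$ is $A$-finite and unipotent under $Z$, there is a surjection $M_1\to M$ from a lattice, unipotent under $Z$, which is zero on $\HH_j(Z,-)$ for all $j>0$.

\smallbreak
\noindent\textit{Proof of Claim $3$.}
Choose $n\ge2$ with $J_{n-1}M=0$, take $P$ as in Claim 2, and put $P_A=A\otimes_{\Z_p}P$. Let $D\subseteq\Hom_{A[[Z]]}(P_A,M)$ consist of the maps which are zero on all $\HH_j(Z,-)$ with $j>0$. This is an $A$-finite $G/Z$-module. Koszul resolutions show that $A[[Z]]/J_n\to A[[Z]]/J_{n-1}$ is zero on higher homology. So every element of $M$ is in the image of a member of $D$. By induction, $D$ is a quotient of a $G/Z$-lattice $D'$. Take $M_1=P_A\otimes_AD'$ with the evaluation map.

\medbreak
Claims 1 and 3 give (L). The class of $M'$ for which (E) holds for all $M$ is closed under extensions. By Claim 1 we may thus assume that $Z$ acts trivially on $M'$ and unipotently on $M$. There is a spectral sequence, natural in $M$,
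\[
\Ext^r_{A[[G/Z]]}(\HH_j(Z,M),M')\Longrightarrow\Ext^{r+j}_{A[[G]]}(M,M').
\]
The map in Claim 3 is zero on the rows $j>0$. After applying that claim $i$ times, we may assume that the given class comes from $\Ext^i_{A[[G/Z]]}(M_Z,M')$. By induction it is killed there by a surjection $Q\to M_Z$ of $A$-finite modules. Then $M\times_{M_Z}Q\to M$ kills the given class. This proves Proposition \ref{prop:A}.

\subsection{Equations for covers}\label{ss:eq}

This subsection prepares for cases B and C. Let $G$ be a pro-$p$ group, and let
\[
C=[\,C^{-1}\xrightarrow{\ d\ }C^0\,]
\]
be a complex in $\cF(A,G)$. Truncating a projective resolution, we may assume that $C^0$ is topologically free over $A$.

Choose a finite free $A$-module $X_0$ and an $A$-linear map $\lambda:X_0\to C^0$ inducing $X_0/\m X_0\cong\HH^0(C)/\m\HH^0(C)$. For $n\ge1$ put
\[
X=X_0\oplus A^n,\qquad Y=C^{-1}\oplus X,\qquad \epsilon=(d,\lambda,0):Y\to C^0.
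\]
Then $\epsilon$ is a split surjection of $A$-modules. Its kernel $K=K_0\oplus A^n$ is finitely generated, because the projection $K\to X$ has kernel $\HH^{-1}(C)$. We regard maps $X\to K$ as endomorphisms of $Y$ which vanish on $C^{-1}$. Write $\bar X,\bar X_0,\bar K,\bar K_0$ for the reductions modulo $\m$.

The projection of $K_0$ to $X_0$ lies in $\m X_0$, and $\epsilon$ is split. So the finite dimensional space $\bar K_0$ injects into $C^{-1}/\m C^{-1}$. Choose an open $G$-submodule $N\supseteq\m C^{-1}$ of $C^{-1}$ such that $\bar K_0$ injects into $C^{-1}/N$. Passing to an open subgroup of $G$, independent of $n$, we assume that
\begin{equation}\label{eq:triv}
\text{$G$ acts trivially on $C^{-1}/N$ and on $C^0/(dN+\m C^0)$.}
\end{equation}
This is possible because both spaces are finite dimensional. Put $\bar Y=(C^{-1}/N)\oplus\bar X$, so that $\bar K\subseteq\bar Y$.

Let $B$ be a power series ring over $A$ in finitely many variables, or a finite free $A$-algebra in $\hat{\mathcal C}$. A subscript $B$ denotes completed base change.

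\begin{dfn}\label{def:S}
Let $\cS(B)$ be the group of pairs $(g,a)$, with $g\in G$ and $a$ a $B$-linear automorphism of $Y_B$, such that
\begin{enumerate}
\item[(1)] $a$ restricts to $g$ on $C^{-1}_B$, and $\epsilon a=g\epsilon$;
\item[(2)] $a$ has determinant $1$ on $X_B=Y_B/C^{-1}_B$;
\item[(3)] $a$ induces the identity on the quotient $\bar Y$ of $Y_B$.
\end{enumerate}
A \emph{solution over $B$} for a homomorphism of pro-$p$ groups $\Pi\to G$ is a lift to a homomorphism $\Pi\to\cS(B)$.
\end{dfn}

The kernel of $\cS(B)\to G$ consists of the automorphisms $1+h$ with $h\in\m_B\Hom_B(X_B,K_B)$ which satisfy (2). The map $\cS(A)\to G$ is surjective. Indeed, by \eqref{eq:triv} we can send each basis vector $x$ of $X$ to an element of $x+N+\m Y$ lying over $g\epsilon(x)$. We then correct the determinant by scaling a basis vector of $A^n$.

The group $\cS(B)$ is complete for the topology defined by $G$ and by the actions on the modules $Y_B/(N'+\m_B^jY_B)$, where $N'\subseteq C_B^{-1}$ is open and $G$-stable. These modules have finite length and trivial composition factors. Hence topologically finitely generated closed subgroups of $\cS(B)$ are pro-$p$. It follows that solutions for finitely many finitely generated pro-$p$ groups combine to a solution for their free pro-$p$ product.

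\begin{lemma}\label{lem:sol}
Let $\Pi\to G$ be a homomorphism of pro-$p$ groups.
\begin{enumerate}
\item[(a)] If there is a solution over a finite free $B$, then the pullback of $C$ to $\Pi$ has a cover.
\item[(b)] If this pullback has a cover, then for all large $n$ there is a solution over $A$ for an open subgroup of $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
A solution makes $Y_B$ a pseudocompact $B[[\Pi]]$-module and $X_B$ a lattice. The diagram
\[
X_B\xleftarrow{\ \sim\ }[C^{-1}_B\to Y_B]\xrightarrow{(1,\epsilon)}C_B
\]
is a cover, so (a) follows from Lemma \ref{lem:red}(b).

For (b), represent a cover $P\to C$ by a chain map $[P_1\to P_0]\to C$, where $P_0$ is projective and $P_1=\ker(P_0\to P)$. Pushing out along $P_1\to C^{-1}$ gives an extension $0\to C^{-1}\to Y'\to P\to0$ and an equivariant surjection $\epsilon':Y'\to C^0$ extending $d$. Add to $Y'$ and $P$ a summand $(\det P)^{-1}$ and any number of trivial summands, with $\epsilon'=0$ on them. Since $A$ is local, there is an $A$-linear isomorphism $P\cong X$ compatible with the surjections onto $\HH^0(C)$. Choose an $A$-linear splitting of $Y'\to P$. After altering it by a map $P\to C^{-1}$, it identifies $(Y',\epsilon')$ with $(Y,\epsilon)$. The resulting action satisfies (1) and (2), and it satisfies (3) on an open subgroup.
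\end{proof}

From now on let $n\ge3$. Let $\mathfrak e=\Hom_k(\bar X,\bar K)\subseteq\mathrm{End}_k(\bar Y)$, and let $\mathfrak h$ be its subspace of trace zero. Let $E_{ij}$ be the matrix units on $A^n$ or $k^n$, so that $\mathfrak e=kE_{11}\oplus\mathfrak h$. Call $u\in\mathfrak h$ \emph{elementary} if it is conjugate to $E_{12}$ by an invertible element of $1+\mathfrak e$.

\begin{lemma}\label{lem:elem}
There are elementary elements $e_i,u_i,u_i'$, for $1\le i\le\delta=\dim\mathfrak h$, such that the $e_i$ form a basis of $\mathfrak h$ and $e_i=[u_i,u_i']$.
\end{lemma}

\begin{proof}
Since $E_{12}=[E_{13},E_{32}]$, it suffices to show that elementary elements span $\mathfrak h$. The conjugates of $E_{12}$ under $\mathrm{GL}_n(k)$ span $\mathfrak{sl}_n(k)$. Write $E_{ij}=b_i\otimes b_j^*$ with $i\neq j$, and let $y\in\bar K_0$ and $\eta\in\bar X_0^*$. Conjugating $E_{ij}$ by $1+y\otimes b_i^*$ and then by $1-b_j\otimes\eta$ gives $(b_i+y)\otimes(b_j^*+\eta)$. So the span also contains $y\otimes b_j^*$, $b_i\otimes\eta$ and $y\otimes\eta$.
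\end{proof}

Let $B=A[[\mathbf t]]$ be a power series ring. Then $\cS(B)$ acts on $\bar Y[[\mathbf t]]$. The subgroup $\cS(A)$ acts trivially and surjects onto $G$. So each element of $\cS(B)$ acts as $1+\varphi_1+\varphi_2+\cdots$, where $\varphi_j$ is a form of degree $j$ in $\mathbf t$ with coefficients in $\mathfrak e$. By (2), the coefficients of $\varphi_1$ lie in $\mathfrak h$. For a solution $\Delta\to\cS(B)$, we may view $\varphi_1$ as a linear form with coefficients in $\HH^1(\Delta)\otimes\mathfrak h$. We call it the \emph{linear term} of the solution.

\begin{rem}\label{rem:conj}
An invertible element of $1+\mathfrak e$ lifts to an automorphism of $Y$ in $1+\Hom_A(X,K)$. Conjugation by this automorphism preserves $\cS(B)$ and its map to $G$. So we may conjugate solutions, and this conjugates their linear terms. If $\Delta$ is free of finite rank, every linear term occurs. To see this, send each basis element to a lift in $\cS(A)$ times a suitable product of conjugates of elements $1+atE_{12}$, with $a\in A$ and $t$ a variable.
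\end{rem}

\begin{prop}\label{prop:crit}
Let $\Delta\to\Pi$ be a surjection of finitely generated pro-$p$ groups over $G$. Suppose that $\HH^2(\Pi)$ is finite and that the cup product on $\HH^1(\Pi)$ is alternating. Let $q_1,\dots,q_r$ and $c_1,\dots,c_s$ be bases of
\[
Q_1=\mathrm{coker}(\HH^1(\Pi)\to\HH^1(\Delta)),\qquad Q_2=\ker(\HH^2(\Pi)\to\HH^2(\Delta)).
\]
Suppose we are given the following, with $1\le i\le\delta$.
\begin{enumerate}
\item[(a)] Classes $\kappa_{ji}\in\HH^1(\Delta)$ lifting $q_j$, for $1\le j\le r$.
\item[(b)] Classes $\alpha_{ji},\beta_{ji}\in\HH^1(\Pi)$ with $\alpha_{ji}\cup\beta_{ji}=c_j$, for $1\le j\le s$, such that any two of these classes with different indices $(j,i)$ have cup product zero.
\item[(c)] A solution for $\Delta$ over the power series ring $B=A[[x_{ji},t_{ji}]]$ in $(r+s)\delta$ variables, with linear term
\begin{equation}\label{eq:lin}
\sum_{j\le r,\,i}x_{ji}\,\kappa_{ji}\otimes e_i+\sum_{j\le s,\,i}t_{ji}\,(\alpha_{ji}\otimes u_i+\beta_{ji}\otimes u_i').
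\end{equation}
\end{enumerate}
Then the pullback of $C$ to $\Pi$ has a cover.
\end{prop}

\begin{proof}
Let $\mathcal R=\ker(\Delta\to\Pi)$. Restriction and transgression give an exact sequence
\[
0\to Q_1\to\HH^1(\mathcal R)^\Delta\to Q_2\to0.
\]
The $q_j$ and lifts of the $c_j$ form a basis of the middle term. Let $\omega_1,\dots,\omega_{r+s}\in\mathcal R$ be dual to this basis. They generate $\mathcal R$ as a closed normal subgroup. Lift the $e_i$ to $\tilde e_i\in\Hom_A(X,K)$. By Nakayama's lemma, we can write the action of $\omega_j$ on $Y_B$ as
\[
1+f_{j0}E_{11}+\sum_{i=1}^\delta f_{ji}\tilde e_i,\qquad f_{ji}\in\m_B.
\]
The $f_{ji}$ need not be unique, since $K$ need not be free. Their reductions $\bar f_{ji}$ modulo $\m$ are determined by the action on $\bar Y[[\mathbf x,\mathbf t]]$.

Let $i\geq 1$. Classes from $\HH^1(\Pi)$ vanish on $\mathcal R$. By \eqref{eq:lin}, the linear part of $\bar f_{ji}$ is therefore $x_{ji}$ for $j\le r$, and it is zero for $j>r$.

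Now set $\mathbf x=0$. Then $\varphi_1$ factors through $\Pi$, and for $g,g'\in\Delta$ we have
\[
\varphi_2(gg')=\varphi_2(g)+\varphi_2(g')+\varphi_1(g)\varphi_1(g').
\]
Thus $\varphi_2|_{\mathcal R}$ is a $\Delta$-invariant homomorphism. Up to sign, its transgression is
\[
\varphi_1\cup\varphi_1=\sum_{j,i}t_{ji}^2\,c_j\otimes[u_i,u_i']=\sum_{j,i}t_{ji}^2\,c_j\otimes e_i.
\]
So the quadratic part of $\bar f_{r+j,i}$ is $\pm t_{ji}^2$ modulo $(\mathbf x)$.

Let $I\subset B$ be generated by the $(r+s)\delta$ elements $f_{ji}$ with $i\ge1$. The ideal of initial forms of its image in $k[[\mathbf x,\mathbf t]]$ contains all $x_{ji}$ and $t_{ji}^2$. Hence these $\bar f_{ji}$ form a system of parameters, and so a regular sequence. By the local criterion for flatness \cite[Cor. to Thm. 22.5]{Mat} and completeness, $B'=B/I$ is finite and free over $A$. Over $B'$ the element $\omega_j$ acts as $1+f_{j0}E_{11}$, and condition (2) forces $f_{j0}=0$ in $B'$. So the solution over $B'$ factors through $\Pi$, and Lemma \ref{lem:sol}(a) applies.
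\end{proof}

\subsection{Proof of Proposition \ref{prop:B}}

Let $G=G_L$ with $L/\Q_p$ finite, and let $C\in\cF(A,G)$. By Lemma \ref{lem:red}(a) we may enlarge $L$ at will. So assume that $\mu_{2p}\subset L$ and that $G$ acts on $\HH^*(C)$ through $\Pi=G(p)$.

The following facts are standard \cite[Ch. VII]{NSW}. The kernel of $G\to\Pi$ has no mod $p$ cohomology in positive degrees, $\mathrm{cd}_p\,\Pi=2$, and $\HH^2(\Pi)=\F_p$. The cup product is a non-degenerate form on $\HH^1(\Pi)$, which has dimension $[L:\Q_p]+2$. It is alternating because $-1$ is a $p$-th power in $L$.

By Lemma \ref{lem:red}(c) and (d), we may assume that $C$ is a two-term complex for $\Pi$ as in \S\ref{ss:eq}. Take $n=3$, and then enlarge $L$ so that $[L:\Q_p]\ge2\delta$. Let $\Delta\to\Pi$ be a minimal free presentation, so that $Q_1=0$ and $Q_2=\F_p$. Take for $(\alpha_{1i},\beta_{1i})$ any $\delta$ mutually orthogonal hyperbolic pairs. Remark \ref{rem:conj} provides the solution required in Proposition \ref{prop:crit}(c). This proves Proposition \ref{prop:B}.

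\subsection{Proof of Proposition \ref{prop:C}}

We first collect the arithmetic input. Let $L\supset\mu_{2p}$ be a number field, and identify $\mu_p$ with $\F_p$. The infinite places of $L$ are complex, and we omit them from all sets of places. For a finite place $v$, put
\[
\Pi_v=G_{L_v}(p),\qquad H_v=\HH^1(\Pi_v)=L_v^\times/L_v^{\times p}.
\]
The Hilbert symbol $(\ ,\ )_v$ is a non-degenerate alternating form on $H_v$. The dimension of $H_v$ is $2$ if $v\nmid p$ and $[L_v:\Q_p]+2$ if $v\mid p$. For a finite set $\Sigma$ of places, let $H_\Sigma$ be the orthogonal sum of the $H_v$ with $v\in\Sigma$.

Suppose that $\Sigma$ contains the places above $p$. Put $\Pi_\Sigma=G_{L,\Sigma}(p)$ and $E_\Sigma=\HH^1(\Pi_\Sigma)$. We use the following facts; for the first three see \cite[\S\S8.3, 8.6, 10.4]{NSW}.
\begin{enumerate}
\item[(F1)] The kernel of $G_{L,\Sigma}\to\Pi_\Sigma$ has no mod $p$ cohomology in positive degrees, and $\mathrm{cd}_p\,\Pi_\Sigma\le2$.
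\item[(F2)] $E_\Sigma$ consists of the classes in $L^\times/L^{\times p}$ whose valuations outside $\Sigma$ are divisible by $p$. Its image in $H_\Sigma$ is its own orthogonal complement.
\item[(F3)] The local invariants give an exact sequence
\[
0\to\Cl_\Sigma(L)/p\to\HH^2(\Pi_\Sigma)\to\F_p^\Sigma\xrightarrow{\mathrm{sum}}\F_p\to0.
\]
The invariants of a cup product are the Hilbert symbols.
\item[(F4)] For every $y\in H_\Sigma$ there are a prime $w\notin\Sigma$ and an element $\pi\in L^\times$ with image $y$ in $H_\Sigma$, with valuation $1$ at $w$ and valuation $0$ outside $\Sigma\cup\{w\}$.
\end{enumerate}
For (F4), apply Chebotarev's theorem to the finite quotient of the idele class group by the image of $L_\infty^\times\prod_{v\in\Sigma}L_v^{\times p}\prod_{v\notin\Sigma}\mathcal O_v^\times$.

\begin{lemma}\label{lem:tower}
Let $L\supset\mu_{2p}$ be a number field and let $S$ be a finite set of places. There are a finite set $\Sigma\supseteq S$ containing the places above $p$, and extensions $L_j/L$ of degree $p^j$ for $j\geq 1$, such that each $v\in\Sigma$ has exactly one place of $L_j$ above it and $\Cl_\Sigma(L_j)/p=0$.
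\end{lemma}

\begin{proof}
Enlarge $S$ so that it contains the places above $p$ and $\Cl_S(L)=0$. Let $\cL$ be the image of $E_S$ in $H_S$. We choose $y_v\in H_v$, for $v\in S$, which are linearly independent modulo $\cL$. Suppose some have been chosen, with span $M$, and let $v$ be the next place. The space $M$ is isotropic and orthogonal to $H_v$, and $\cL$ is isotropic. If $H_v\subseteq\cL+M$, then $H_v$ would be isotropic, which is false. So $y_v$ can be chosen.

Apply (F4) to $(y_v)$ to obtain $w$ and $\pi$, and put $\Sigma=S\cup\{w\}$. By (F3), $\HH^2(\Pi_\Sigma)\cong\F_p^S$. By (F2), the functionals $e\mapsto(y_v,e)_v$ on $E_S$ are linearly independent. Hence
\begin{equation}\label{eq:onto}
\pi\cup-:\HH^1(G_{L,\Sigma})\to\HH^2(G_{L,\Sigma})\quad\text{is surjective.}
\end{equation}

Put $L_j=L(\pi^{1/p^j})$, which is unramified outside $\Sigma$. For $v\in\Sigma$, the element $\pi$ is not a $p$-th power in $L_v$. As $\mu_{2p}\subset L_v$, the polynomial $x^{p^j}-\pi$ is irreducible over $L_v$. This proves the assertions about degrees and places.

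The permutation module on the roots of this polynomial is $I=\F_p[z]/(z^{p^j})$, with the action
\[
(gf)(z)=(1+z)^{\kappa(g)}f\bigl((1+z)^{\chi(g)}-1\bigr).
\]
Here $\chi$ is the cyclotomic character and $\kappa$ is the Kummer cocycle of $\pi$. Since $\chi(g)\in1+2p\Z_p$, we have $gz^i\equiv z^i+\kappa(g)z^{i+1}$ modulo $z^{i+2}$. So for $0\le i\le p^j-2$, the connecting map of the extension $z^iI/z^{i+2}I$ is \eqref{eq:onto}, up to sign. Thus the map $\HH^2(z^{i+1}I/z^{i+2}I)\to\HH^2(z^iI/z^{i+2}I)$ on $G_{L,\Sigma}$-cohomology is zero. It follows that $\HH^2(I/z^{i+2}I)\to\HH^2(I/z^{i+1}I)$ is injective. By Shapiro's lemma,
\[
\dim\HH^2(G_{L_j,\Sigma})=\dim\HH^2(G_{L,\Sigma},I)\le|\Sigma|-1.
\]
Now (F3) for $L_j$ gives $\Cl_\Sigma(L_j)/p=0$.
\end{proof}

Let $C\in\cF(A,G_{F,S})$. It suffices to find a finite extension $L/F$ and a finite set $\Sigma$ of places of $L$, containing those above $S$, such that the pullback of $C$ to $G_{L,\Sigma}$ has a cover. Indeed, let $S'$ contain $S$, the places below $\Sigma$ and the places ramified in $L$. Then $G_{L,S'}$ is open in $G_{F,S'}$, and Lemma \ref{lem:red}(a) applies.

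In particular, we may enlarge $F$, and we assume that $\mu_{2p}\subset F$. By (F1) and Lemma \ref{lem:red}(c) and (d), we may assume that $C$ is a two-term complex for $G=G_{F,S}(p)$ as in \S\ref{ss:eq}, satisfying \eqref{eq:triv}.

\medbreak
\noindent\textit{Step $1$: Local solutions away from $p$.}
For $v\in S$ prime to $p$, we have $\Pi_v\cong\Z_p\rtimes\Z_p$. By Proposition \ref{prop:A} and Lemma \ref{lem:sol}(b), there is an $n\ge4$ such that each of these groups has an open normal subgroup with a solution over $A$. Fix this $n$, and with it $\delta$. Choose a finite Galois extension $F_1/F$ whose completions contain the fixed fields of these subgroups.

Then for every finite extension $L/F_1$ and every place $v\nmid p$ of $L$, the map $\Pi_v\to G$ has a solution over $A$. If $v$ lies above $S$, restrict one of the chosen solutions and conjugate it by an element of $\cS(A)$. Otherwise $\Pi_v\to G$ factors through the unramified quotient $\Z_p$, and we lift the image of Frobenius to $\cS(A)$.

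\medbreak
\noindent\textit{Step $2$: The field $L$.}
By Lemma \ref{lem:tower}, there is a constant $b$ with the following property. We can choose $L/F_1$ with all local degrees at $p$ as large as we wish, together with a set $\Sigma_0$ of at most $b$ places, containing those above $S$, such that $\Cl_{\Sigma_0}(L)/p=0$. Write $\Sigma_0=S_p\sqcup S_0$, where $S_p=\{v_0,\dots,v_s\}$ is the set of places above $p$. Put
\[
E^0=\ker(E_{\Sigma_0}\to H_{S_0}),\qquad Q=\mathrm{coker}(E_{\Sigma_0}\to H_{S_0}).
\]
Let $q_1,\dots,q_r$ be a basis of $Q$. Note that $r\le2b$ and $s\leq b$.

Let $\cL\subseteq H_{S_p}$ be the orthogonal complement of the image of $E^0$. By (F2), this image is isotropic of dimension at least $\frac12\dim H_{S_p}-b$. So it has codimension at most $2b$ in $\cL$.

We claim that, if the local degrees are large, each $H_v$ with $v\in S_p$ contains $3b\delta$ mutually orthogonal hyperbolic pairs, such that all the vectors in all these pairs are linearly independent modulo $\cL$. We choose one pair at a time. Let $\cL'$ be spanned by $\cL$ and the vectors already chosen. Let $H'$ be the orthogonal complement in $H_v$ of the pairs already chosen there. Since $\cL'$ has an isotropic subspace of bounded codimension,
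\[
\dim(\cL'\cap H_v)\le\tfrac12\dim H_v+O(1),\qquad\dim H'\ge\dim H_v-O(1),
\]
with constants depending only on $b$ and $\delta$. So we may assume that $\cL'\cap H'$ has codimension at least $2$ in $H'$. Choose $y\in H'\smallsetminus\cL'$. The vectors $y'\in H'$ with $(y,y')_v=1$ span $H'$, so one of them lies outside $\cL'+\F_py$. This proves the claim. Fix such an $L$ and such pairs. Each pair will be used at most once below.

\medbreak
\noindent\textit{Step $3$: The auxiliary primes.}
Using (F4) repeatedly, we choose primes $w\notin\Sigma_0$ and elements $\pi_w$. We always require $\pi_w$ to be a $p$-th power at all previously chosen primes. Its image in $H_{\Sigma_0}$ is prescribed as follows.

First, for each $(j,i)$ with $j\le r$ and $i\le\delta$, choose one prime $w$. The image of $\pi_w$ in $H_{S_0}$ is to represent $-q_j$. Its image in $H_{S_p}$ is to be the first vector of an unused pair at $v_0$. Let $T_1$ be the set of these primes, and let $\kappa_{ji}$ be the class of $\pi_w$ in $H_w$.

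Next, for each $(j,i)$ with $1\le j\le s$ and $i\le\delta$, take unused pairs $(y,y')$ at $v_j$ and $(z,z')$ at $v_0$. Choose two primes, whose elements $\pi_w$ we call $\alpha_{ji}$ and $\beta_{ji}$. They are to be trivial in $H_{S_0}$ and to have images $y+z$ and $y'-z'$ in $H_{S_p}$. Let $T_2$ be the set of these primes. Put $T=T_1\cup T_2$ and $\Sigma=\Sigma_0\cup T$.

\medbreak
\noindent\textit{Claim $1$}: For $w\in T_2$, the class of $\pi_w$ is trivial at every place of $S_0\cup T$ other than $w$.

\smallbreak
\noindent\textit{Proof of Claim $1$.}
Only the primes $w'\in T_2$ chosen after $w$ need to be considered. The images of $\pi_w$ and $\pi_{w'}$ in $H_{S_p}$ are orthogonal; for $\alpha_{ji}$ and $\beta_{ji}$, the symbols at $v_j$ and $v_0$ cancel. At each place outside $S_p\cup\{w'\}$, either $\pi_{w'}$ is a $p$-th power or both elements are units. The product formula gives $(\pi_w,\pi_{w'})_{w'}=0$. Since $\pi_w$ is a unit and $\pi_{w'}$ is a uniformizer at $w'$, the claim follows.

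\medbreak
\noindent\textit{Claim $2$}: The natural map $Q\to\mathrm{coker}(E_\Sigma\to H_{S_0\cup T})$ is an isomorphism, and it sends $q_j$ to the class of $\kappa_{ji}$.

\smallbreak
\noindent\textit{Proof of Claim $2$.}
For $w\in T$, let $U_w\subset H_w$ be the line of unit classes. For $e\in E^0$, the product formula gives
\[
(e,\pi_w)_w=-\sum_{v\in S_p}(e,\pi_w)_v.
\]
The images of the $\pi_w$ in $H_{S_p}$ are independent modulo $\cL$, so these functionals on $E^0$ are independent. Hence $E^0$ maps onto $U=\bigoplus_{w\in T}U_w$. The group $E_\Sigma$ is generated by $E_{\Sigma_0}$ and the $\pi_w$. So its image is spanned by $U$, by the image of $E_{\Sigma_0}$ in $H_{S_0}$, and by the vectors $(\pi_w)_{S_0}+(\pi_w)_w$. The $(\pi_w)_w$ form a basis of $H_T/U$, and the claim follows.

\medbreak
\noindent\textit{Step $4$: The global solution.}
Put $\Pi=\Pi_\Sigma$. Choose elements of $\Pi$ which give a basis of the dual of $\ker(E_\Sigma\to H_{S_0\cup T})$, and let $\Phi$ be the free pro-$p$ group on them. Let $\Delta$ be the free pro-$p$ product of $\Phi$ and the $\Pi_v$ with $v\in S_0\cup T$. In positive degrees, the cohomology of $\Delta$ is the direct sum of that of its factors. So $\HH^1(\Pi)\to\HH^1(\Delta)$ is injective, and $\Delta\to\Pi$ is surjective. We check the conditions of Proposition \ref{prop:crit}.

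By Claim 2, $Q_1=Q$ and the $\kappa_{ji}$ satisfy (a). Since $\Cl_\Sigma(L)/p=0$, (F3) identifies $Q_2$ with the space of vectors of sum zero in $\F_p^{S_p}$. It has the basis $c_j=[v_j]-[v_0]$. By Claim 1, cup products among the $\alpha_{ji}$ and $\beta_{ji}$ have no invariants outside $S_p$. Their invariants at $S_p$ then give (b).

For (c), it suffices to realize the restriction of \eqref{eq:lin} on each free factor of $\Delta$. On $\Phi$ we use Remark \ref{rem:conj}. On $\Pi_v$ with $v\in S_0$ the restriction is zero, and we use the solution over $A$ from Step 1.

Let $w\in T$. By Claim 1, the restriction to $\Pi_w$ has the form $t\,(\pi_w)_w\otimes u$, where $t$ is one of the variables and $u$ is elementary. By Remark \ref{rem:conj} we may assume that $u=E_{12}$. Let $\chi$ be the $p$-adic cyclotomic character and let $\kappa$ be the $\Z_p(1)$-valued Kummer cocycle of $\pi_w$. The representation
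\[
\begin{pmatrix}\chi&t\kappa&0\\0&1&0\\0&0&\chi^{-1}\end{pmatrix}
\]
of $G_{L_w}$ is trivial modulo $\m_B$, so it factors through $\Pi_w$. Let it act on the first three coordinates of $B^n$. As $\Pi_w\to G$ is unramified, it has a solution over $A$ with $n$ replaced by $n-3\geq 1$. The direct sum of these two actions is a solution with the required linear term.

Proposition \ref{prop:crit} now gives a cover over $\Pi_\Sigma$, and hence over $G_{L,\Sigma}$. This proves Proposition \ref{prop:C}.

\subsection{Proof of Proposition \ref{prop:D}}

We use the following statement, conjectured by de Jong \cite{dJ} and proved for odd $p$ by Gaitsgory \cite{Ga}. Let $\mathcal X$ be a smooth curve over a finite field of characteristic different from $p$, and let $\F$ be a finite field of characteristic $p$. Then the geometric fundamental group of $\mathcal X$ has finite image under every continuous representation $\pi_1(\mathcal X)\to\mathrm{GL}_d(\F((t)))$.

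Let $\mathcal X$ be affine. Its geometric fundamental group has $\mathrm{cd}_p\le1$, and its maximal pro-$p$ quotient $N$ is free of finite rank. Given $C$, pass to a finite \'etale covering of $\mathcal X$ so that $G$ acts on $\HH^*(C)$ through $G(p)$. Then extend the constant field so that Frobenius acts trivially on $\HH^1(N)$. Now $G(p)=N\rtimes\Gamma$, where $\Gamma\cong\Z_p$ is generated by a Frobenius lift $\gamma$. The kernel of $G\to G(p)$ has no mod $p$ cohomology in positive degrees. By Lemma \ref{lem:red}, we may replace $G$ by $N\rtimes\Gamma$, which has $\mathrm{cd}_p\le2$.

Put $\Lambda=\Z_p[[N]]$. Call a closed $\gamma$-stable two-sided ideal $I$ \emph{cofinite} if $\Lambda/I$ is finitely generated over $\Z_p$. Since $N$ is finitely generated, such an $I$ is finitely generated as a left ideal. So products of cofinite ideals are cofinite.

\begin{lemma}\label{lem:cofinite}
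Every $A$-finite $G$-module $M$ is killed by a cofinite ideal.
\end{lemma}

\begin{proof}
We adapt the argument for deformation rings in \cite{dJ}. By Remark \ref{rem:basic}(iii), we may assume that $A$ is a domain and that $M$ is torsion free of rank $d$. Replace $A$ by its normalization and $M$ by the module it generates; the residue field may grow, which is harmless here. The characteristic polynomials of $N$ then define a continuous $A$-valued determinant in the sense of \cite{Ch}. It is $\gamma$-invariant, and it is residually trivial since $N$ is pro-$p$.

The trivial $d$-dimensional determinant of $N$ over $\F_p$ has a Noetherian universal deformation ring $R$. The universal Cayley--Hamilton quotient of $R[[N]]$ is a finitely generated $R$-module, to which $N$ maps continuously. For these facts see \cite{Ch} and \cite[\S3]{WE}. It therefore suffices to show that the largest quotient $R_\gamma$ of $R$ on which $\gamma$ acts trivially is finite over $\Z_p$.

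If it is not, there is a local homomorphism $R_\gamma\to\F[[t]]$ which does not factor through $\F_p$. After a finite extension of $\F((t))$, the resulting determinant comes from a direct sum of continuous absolutely irreducible representations. Let $\rho$ be one of them. For some $e\ge1$ and some matrix $g$, we have $\rho(\gamma^ex\gamma^{-e})=g\rho(x)g^{-1}$ for all $x\in N$. Let $N$ act on the $\F[[t]]$-span of $\rho(N)$ by left multiplication, and let $\gamma^e$ act by conjugation by $g$. This span is compact, so we obtain a continuous representation of the fundamental group of the constant extension of $\mathcal X$ of degree $e$. Hence $\rho(N)$ is a finite $p$-group, and so $\rho$ is trivial. The determinant is then trivial, which is a contradiction.
\end{proof}

Every cofinite ideal $I$ contains a cofinite ideal $I'$ such that $\Lambda/I'$ is $\Z_p$-free. Indeed, let $I_1/I$ be the finite torsion subgroup of $\Lambda/I$, and choose an open ideal $J\supseteq I$ with $J\cap I_1=I$. Then $J$ contains the kernel $I_2$ of $\Lambda\to\Z_p[N/N']$ for some open characteristic subgroup $N'$. Take $I'=I_1\cap I_2$. With $\gamma$ acting by conjugation, $P_I=A\otimes_{\Z_p}\Lambda/I'$ is a lattice for $G$.

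If $I$ kills $M$, the evaluation map $P_I\otimes_A\Hom_{A[[N]]}(P_I,M)\to M$ is surjective. The second factor is a quotient of a $\Gamma$-lattice by Proposition \ref{prop:A}. This proves (L).

It remains to prove (E) for a lattice $M$ and $i=2$. Replacing $M'$ by $\Hom_A(M,M')$, we reduce to killing $\Ext^2_{A[[G]]}(A,M')$ by a surjection from a lattice onto $A$. For each lattice $P$, the sequence $0\to A[[\Gamma]]\xrightarrow{\gamma-1}A[[\Gamma]]\to A\to0$ gives a natural map
\[
\Ext^1_{A[[N]]}(P,M')\to\Ext^2_{A[[G]]}(P,M').
\]
It is surjective because $N$ is free. Let $I$ be the product of a cofinite ideal killing $M'$ with the augmentation ideal of $\Lambda$. Then $I$ kills every extension of $A$ by $M'$ over $N$. So the augmentation $P_I\to A$ lifts to each such extension. It therefore kills $\Ext^1_{A[[N]]}(A,M')$, and hence $\Ext^2_{A[[G]]}(A,M')$. This proves Proposition \ref{prop:D} and completes the proof of Theorem \ref{thm:main}.

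\section{A counterexample}\label{s:ex}

In this section we prove Theorem \ref{thm:no}. A group with semisimple Lie algebra has non-zero rational cohomology in degree $3$, although its finite dimensional representations in characteristic zero are semisimple. We turn this discrepancy into a quasi-lift of $k\oplus k[2]$.

Let $\mathfrak g=\mathfrak r\oplus\mathfrak s$ be a Levi decomposition of the Lie algebra of $G$, so that $\mathfrak s\ne0$. The image $\bar G$ of $G$ in $\mathrm{Aut}(\mathfrak g/\mathfrak r)$ has Lie algebra $\mathfrak s$. By Lazard's theorem \cite[V.2.4.10]{Laz},
\[
\HH^3(\bar G,\Z_p)\otimes\Q_p\cong\HH^3(\mathfrak s,\Q_p)^{\bar G}.
\]
The right side contains the non-zero class of the Cartan cocycle $\langle[x,y],z\rangle$, where $\langle\ ,\ \rangle$ is the Killing form. Let $\xi\in\HH^3(G,\Z_p)$ be the inflation of a non-torsion class on $\bar G$. Choose a uniform subgroup $G_1\subseteq G$ with Lie algebra $\mathfrak s$ which maps isomorphically onto an open subgroup of $\bar G$. The restriction $\xi_1$ of $\xi$ to $G_1$ is not torsion.

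Let $A$ be the quotient of $W$ by a prime ideal which is maximal among those not containing $p$. Then $A$ is a one-dimensional complete local domain, and $E=A[1/p]$ is a complete discretely valued field containing $\Q_p$. Define $C$ by the triangle
\begin{equation}\label{eq:tri}
C\longrightarrow A\xrightarrow{\ p\xi\ }A[3]
\end{equation}
in $D^-(A[[G]])$. The map $p\xi$ becomes zero over $k$. So $C$ is a quasi-lift of $V^\bullet=k\oplus k[2]$ over $A$.

Suppose that $U(G,V^\bullet)$ has a strictly perfect representative. By versality, $C$ is then isomorphic to a bounded complex $Q^\bullet$ of lattices. Let $M=\ker(Q^0\to Q^1)$. This is a torsion free $A$-finite module which surjects onto $\HH^0(C)=A$.

The continuous homomorphism $G_1\to\mathrm{GL}(M\otimes_AE)$ of Lie groups over $\Q_p$ is analytic \cite[III, \S8, Thm. 1]{Bou}. By Weyl's theorem for $\mathfrak s\otimes E$, and by averaging over the cosets of an open subgroup, $M\otimes_AE$ is semisimple under $G_1$. Hence $M$ contains a $G_1$-invariant element which maps to $p^e\in A$ for some $e$. It defines a morphism $A\to C$ in $D^-(A[[G_1]])$ whose composite with $C\to A$ is $p^e$. By \eqref{eq:tri}, $p^{e+1}\xi_1$ vanishes in $\Ext^3_{A[[G_1]]}(A,A)$.

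On the other hand, $\Z_p$ has a resolution by finitely generated free $\Z_p[[G_1]]$-modules, and $A$ is flat over $\Z_p$. Therefore
\[
\Ext^3_{A[[G_1]]}(A,A)=\HH^3(G_1,\Z_p)\otimes_{\Z_p}A,
\]
and $\xi_1$ is not torsion in this group. This contradiction proves Theorem \ref{thm:no}.

\end{document}
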